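\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Hyp}[Thm]{Hypothesis}
\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{Thm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Warrow}{\underleftarrow{W}}
\newcommand{\ul}[1]{\underline{#1}}

\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Free actions and overconvergent Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Kedlaya proved that if $A$ is a $p$-normal Witt-perfect ring, not necessarily $p$-adically complete, then a finite \'etale extension of $A[p^{-1}]$ induces a finite \'etale extension of rings of \emph{overconvergent Witt vectors}, for every value of the growth parameter. We give a short proof of this theorem in its full generality. After passing to a Galois closure, it suffices to show that the Galois group acts freely on the overconvergent Witt vectors, and this comes down to dividing by one well-chosen element. From perfectoid theory we quote only the stability of Witt-perfectness under normalization in such extensions, which the original proof also quotes. Beyond that, the argument uses no completions, tilts, traces or almost modules.
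\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a simpler proof of the main theorem of Davis and Kedlaya in \cite{DK15}. We begin by recalling the setting. Let $A$ be a $p$-torsion-free ring which is integrally closed in $R := A[p^{-1}]$. The finite length Witt vectors over $R$ form an inverse system under Frobenius, with limit $\Warrow(R)$. For each real $b>0$, a growth condition singles out a subring $\Warrow^b(R)$, and the union $\Warrow^\dagger(R)$ of these subrings is the ring of \emph{overconvergent Witt vectors}. Suppose that $A$ is \emph{Witt-perfect}, that is, that the transition maps of the corresponding system over $A$ are surjective. The theorem in question, \cite[Theorem~7.1]{DK15}, says that $\Warrow^b(S)$ is finite \'etale over $\Warrow^b(R)$ whenever $S$ is finite \'etale over $R$. It appears below as Theorem~\ref{main}, with the same hypotheses and the same conclusion.

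Our proof rests on a classical criterion. If a finite group $G$ acts on a ring $T$, and for each $g \neq 1$ the differences $g(x)-x$ generate the unit ideal, then $T$ is finite \'etale over $T^G$. We reduce to the case where $S/R$ is Galois and apply this to $T = \Warrow^b(S)$. There are two steps.
\begin{itemize}
\item In the integral closure $B$ of $A$ in $S$, the ideal generated by the differences $g(x)-x$ contains elements behaving like $p^{1/q}$, for every power $q$ of $p$ (Lemma~\ref{inertia}). Such an element lifts to an element $\ul f$ of the corresponding ideal of $\Warrow(B)$.
\item If $1/q<b$, then multiplication by $\ul f$ is bijective on $\Warrow(S)/\Warrow^b(S)$ (Lemmas~\ref{surjective} and~\ref{injective}).
\end{itemize}
Modulo the product of the conjugates of $\ul f$, the growth condition therefore disappears. Without the growth condition there is nothing to prove, since $\Warrow(S)$ is a product of copies of $S$.

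Besides standard facts on Witt vectors, seminorms and \'etale algebras, we quote one result: the ring $B$ is again Witt-perfect (Theorem~\ref{ascent}). This was deduced in \cite{DK14} from the work of Kedlaya--Liu \cite{KL15} and Scholze \cite{Sch12}. It is a deep theorem, and like \cite{DK15} we take it as given. It involves no growth condition and asserts no finiteness. No result of \cite{DK15} is used; in particular, we prove directly that $\Warrow^b(R)$ is a ring (Lemma~\ref{ring}).

For comparison, the proof in \cite{DK15}, which is the only earlier one we know, proceeds from the same theorem as follows. It shows that $B$ is almost finite projective over $A$ by descent from the completion, and then builds module generators of $\Warrow^b(S)$ through recursive estimates. For complete $A$ and $b \leq 1$, it obtains projectivity by tilting and invoking \cite[\S 5.5]{KL15}. It then perturbs a splitting to remove completeness, extends to $b>1$, and deduces \'etaleness from a compatibility with tensor products. None of these steps is needed here. Once Theorem~\ref{ascent} is granted, we never pass to characteristic~$p$, as was hoped for in \cite[Remark~7.9]{DK15}. In related work, Nakazato and Shimomoto \cite{NS} give a detailed treatment of the almost purity theorem for Witt-perfect rings, and Davis, Langer and Zink \cite{DLZ12} prove an analogue of Theorem~\ref{main} for monogenic extensions of finitely generated algebras over a field of characteristic~$p$.

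Several of our devices have precedents. Passing to a Galois cover is a familiar step in proofs of almost purity \cite{And18, BS22}, and the ideal of differences $g(x)-x$ is used in that setting in \cite[\S 17.2]{GR}. The conclusion of Lemma~\ref{inertia} is a known consequence of almost purity; our direct proof is modeled on the repeated extraction of $p$-th roots in characteristic $p$, as in \cite[\S 5]{Sch12}. The idea of adjusting the first component of a Frobenius lift, used in Lemma~\ref{surjective}, comes from \cite[\S 2]{DK14} and \cite[Lemma~7.6]{DK15}. Finally, comparing a ring with a larger one modulo a single element is in the spirit of Beauville--Laszlo gluing \cite{BL95}, although no gluing theorem is invoked.

\section{Background on Witt vectors}

\begin{Hyp}
We fix a prime $p$. Rings are commutative and have an identity element. The letter $q$ always denotes a power of $p$ with $q>1$.
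\end{Hyp}

The following facts are standard; see \cite[\S 0.1]{Ill79}.

\begin{Def}
For $n \geq 0$, let $W_{p^n}(R)$ be the ring of $p$-typical Witt vectors $\ul x = (x_0,\dots,x_n)$ over a ring $R$. The \emph{ghost components} $\sum_{i \leq m} p^i x_i^{p^{m-i}}$, for $m=0,\dots,n$, define a ring homomorphism $W_{p^n}(R) \to R^{n+1}$. It is injective if $R$ is $p$-torsion-free and bijective if $p$ is a unit. The Frobenius homomorphism $F: W_{p^{n+1}}(R) \to W_{p^n}(R)$ deletes the initial ghost component. We write $V(\ul x) = (0,x_0,\dots,x_n)$ and $[a] = (a,0,\dots,0)$. Then
\begin{equation} \label{identities}
\ul x = \sum_i V^i([x_i]), \qquad
\ul x\, V(\ul y) = V(F(\ul x)\, \ul y), \qquad
[a]\, \ul x = (a^{p^i} x_i)_i .
\end{equation}

Give $x_j$ and $y_j$ the weight $p^j$. The $i$-th components of $\ul x \pm \ul y$ and $\ul x\, \ul y$ are polynomials with integer coefficients. The former is homogeneous of weight $p^i$, and the latter is homogeneous of weight $p^i$ in each of the two sets of variables. Moreover,
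\begin{equation} \label{Frobenius}
F(\ul x)_i = x_i^p + p P_i(x_0,\dots,x_{i+1}),
\end{equation}
where $P_i$ has integer coefficients and is homogeneous of weight $p^{i+1}$, and $P_0 = x_1$.
\end{Def}

\begin{Def}
A ring $B$ is \emph{$p$-normal} if it has no $p$-torsion and is integrally closed in $B[p^{-1}]$. It is \emph{Witt-perfect} (at $p$) if $F: W_{p^{n+1}}(B) \to W_{p^n}(B)$ is surjective for all $n \geq 1$; the case $n=0$ then follows by truncation.

We call $t \in B$ an \emph{approximate $q$-th root of $p$} if $t^q = pu$ for some $u \in B$ which is invertible modulo $p$.
\end{Def}

\begin{Lem} \label{roots}
Let $B$ be a ring.
\begin{enumerate}
\item[(a)] If $t$ is an approximate $q$-th root of $p$ and $s^{p^n} \equiv t \pmod{p}$, then $s$ is an approximate $qp^n$-th root of $p$.
\item[(b)] If $B$ is Witt-perfect, then every element of $B/pB$ is a $p$-th power, and $B$ contains an approximate $q$-th root of $p$ for every $q$.
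\end{enumerate}
\end{Lem}

\begin{proof}
In (a) we have $s^{qp^n} \equiv t^q \pmod{p^2}$, because $p$ divides $q$. The first claim of (b) follows from $F(\ul x)_0 = x_0^p + px_1$. For the second, choose $\ul x \in W_{p^2}(B)$ with $F(\ul x) = (0,1)$. By \eqref{Frobenius}, $x_0^p = -px_1$ and $x_1^p \equiv 1 \pmod p$. This settles the case $q=p$, and the general case follows from (a) and the first claim.
\end{proof}

\section{Free actions and almost purity}

\begin{Def}
For an automorphism $g$ of a ring $T$, let $I_g(T)$ be the ideal generated by the elements $g(x)-x$ for $x \in T$. A finite group $G$ acts \emph{freely} on $T$ if $I_g(T) = T$ for all $g \neq 1$. If $T \to T'$ is a $G$-equivariant ring homomorphism and $G$ acts freely on $T$, then it also acts freely on $T'$.
\end{Def}

We recall two classical facts from the Galois theory of rings.

\begin{Lem} \label{Galois}
\begin{enumerate}
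\item[(a)] If a finite group $G$ acts freely on $T$, then $T^H$ is finite \'etale over $T^G$ for every subgroup $H$ of $G$.
\item[(b)] Let $S$ be a finite \'etale $R$-algebra of constant degree $d \geq 1$. Then there exist a finite \'etale $R$-algebra $S'$, a finite group $G$ acting freely on $S'$, and a subgroup $H$, such that $(S')^G = R$ and $(S')^H \cong S$ as $R$-algebras.
\end{enumerate}
\end{Lem}

\begin{proof}
By \cite[Theorem~1.3]{CHR65}, a free action makes $T$ a $G$-torsor over $T^G$. That is, $T$ is a finite projective $T^G$-module, and $x \otimes y \mapsto (x\,g(y))_g$ is an isomorphism $T \otimes_{T^G} T \cong \prod_G T$. Flat base change commutes with $H$-invariants, so $T \otimes_{T^G} T^H \cong \prod_{G/H} T$. Now (a) follows by faithfully flat descent along $T^G \subseteq T$.

For (b), let $\Spec S'$ be the complement of the partial diagonals in the $d$-fold fiber power of $\Spec S$ over $\Spec R$; it is open and closed. Let $G$ be the symmetric group permuting the factors, and let $H$ be the stabilizer of the first factor. The claims may be checked after a faithfully flat base change which turns $S$ into $R^d$. Then $S' = \prod_G R$, and they are clear.
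\end{proof}

Our one input from perfectoid theory is the following. It is the uncompleted form of the fact that a finite \'etale algebra over a perfectoid algebra is perfectoid.

\begin{Thm}[{\cite[Theorem~5.2(a)]{DK14}}] \label{ascent}
Let $A$ be $p$-normal and Witt-perfect. Then the integral closure of $A$ in any finite \'etale $A[p^{-1}]$-algebra is Witt-perfect.
\end{Thm}

On a $p$-normal Witt-perfect ring, an action which is free after inverting $p$ is automatically ``almost free.''

\begin{Lem} \label{inertia}
Let $B$ be $p$-normal and Witt-perfect, and let $g$ be an automorphism of $B$ such that $I_g(B[p^{-1}])$ is the unit ideal. Then $J := I_g(B)$ contains every approximate $q$-th root $t$ of $p$, for every $q$.
\end{Lem}

\begin{proof}
We first check that every element of $J$ has the form $y^p+pz$ with $y,z \in J$. The map $J \to J/pJ$ given by $y \mapsto y^p$ is additive, so it is enough to treat an element $a(g(x)-x)$ with $a,x \in B$. By Lemma~\ref{roots}(b), we may write $a = \alpha^p + pa'$ and $x = \xi^p + px'$. Put $\delta := g(\xi)-\xi \in J$. Then
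\[
g(x)-x = (\xi+\delta)^p - \xi^p + p\,(g(x')-x') \equiv \delta^p \pmod{pJ},
\]
and so $a(g(x)-x) \equiv (\alpha\delta)^p \pmod{pJ}$.

By hypothesis $J$ contains a power of $p$, and hence a power of $t$. By descending induction, it suffices to show for $N \geq 0$ that $t^{N+2} \in J$ implies $t^{N+1} \in J$. Write $t^q = pu$ with $u$ invertible modulo $p$, and put $C := B[u^{-1}]$. This ring is $p$-normal, $t$ is a unit in $C[p^{-1}]$, and $p = t^p c$ for some $c \in C$. Since $u$ is invertible modulo every power of $p$, we also have $B/J = C/JC$.

If $t^{N+2} \in J$, then $t^{N+p} = y^p + pz$ for some $y,z \in J$. Thus $(y/t)^p = t^N - cz \in C$, and $y/t \in C$ by $p$-normality. It follows that
\[
t^{N+1} = (y/t)^{p-1}\, y + tcz \in JC,
\]
and therefore $t^{N+1} \in J$.
\end{proof}

\section{Inverse limits along Frobenius}

\begin{Def}
For a ring $R$, let $\Warrow(R)$ be the ring of sequences $\ul x = (\ul x_n)_{n \geq 0}$ with
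\[
\ul x_n = (x_{n,0},\dots,x_{n,n}) \in W_{p^n}(R), \qquad F(\ul x_{n+1}) = \ul x_n .
\]
Define the ring homomorphism $w_n: \Warrow(R) \to R$ by $w_n(\ul x) := x_{n,0}$. (In \cite{DK15}, our $\ul x_n$ and $w_n$ are written $\ul x_{p^{-n}}$ and $w_{p^{-n}}$.) The ghost components of $\ul x_n$ are $w_n(\ul x),\dots,w_0(\ul x)$, in that order. In particular,
\begin{equation} \label{congruence}
w_n(\ul x)^{p^n} \equiv w_0(\ul x) \pmod{p},
\end{equation}
and if $p$ is a unit in $R$, then the $w_n$ define an isomorphism $\Warrow(R) \cong \prod_{n \geq 0} R$.
\end{Def}

\begin{Lem} \label{surjective}
Let $B$ be $p$-normal and Witt-perfect, and put $S := B[p^{-1}]$. Let $\ul f \in \Warrow(B)$ be such that $w_0(\ul f)$ is an approximate $q$-th root of $p$. Then
\[
\Warrow(S) = \Warrow(B) + \ul f\, \Warrow(S).
\]
\end{Lem}

\begin{proof}
Put $t_n := w_n(\ul f)$. By \eqref{congruence} and Lemma~\ref{roots}(a), we have $t_n^{qp^n} = pu_n$ with $u_nB+pB = B$. Then $p$ is a unit in $B/u_nB$, so $pB$ surjects onto $B/u_nB = S/u_nS$. Since $u_n \in t_nS$, we obtain
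\begin{equation} \label{dense}
S = pB + t_nS.
\end{equation}

Let $\ul y \in \Warrow(S)$. Because $\Warrow(S) \cong \prod_n S$, it is enough to find $\ul x \in \Warrow(B)$ with $x_{n,0} \equiv y_{n,0} \pmod{t_nS}$ for all $n$. We can choose $\ul x_0$ by \eqref{dense}. Given $\ul x_{n-1}$, take any preimage under $F$ in $W_{p^n}(B)$. For $a \in B$, the element $(p-V(1))[a]$ has ghost components $(pa,0,\dots,0)$. Adding it to our preimage leaves the image under $F$ unchanged and adds $pa$ to the initial component. By \eqref{dense}, some choice of $a$ produces a suitable $\ul x_n$.
\end{proof}

\section{Norms and overconvergence}
\label{sec:norms}

\begin{Hyp}
In \S\ref{sec:norms}, $A$ denotes a $p$-normal ring and $R := A[p^{-1}]$.
\end{Hyp}

\begin{Def}
The \emph{$p$-adic seminorm} of $x \in R$ is
\[
|x| := \inf \{ p^{-c/d} : c,d \in \ZZ,\ d>0,\ x^d \in p^cA \}.
\]
Equivalently, $|x| = \lim_d |x^d|_0^{1/d}$, where $|x|_0 := \inf\{p^{-c} : x \in p^cA\}$. It is therefore nonarchimedean, submultiplicative and power-multiplicative \cite[\S 1.3.2]{BGR84}. We have $|px| = p^{-1}|x|$ for $x \in R$, and $|x| \leq 1$ for $x \in A$.
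\end{Def}

\begin{Def}
For $\ul x \in W_{p^n}(R)$, put
\[
\|\ul x\| := \max_{0 \leq i \leq n} |x_i|^{p^{n-i}} .
\]
(This is $|\ul x|_W^{p^n}$ in the notation of \cite{DK15}.) The homogeneity of the Witt polynomials and the definition of $V$ give
\begin{equation} \label{norm rules}
\|\ul x \pm \ul y\| \leq \max\{\|\ul x\|,\|\ul y\|\}, \qquad
\|\ul x\,\ul y\| \leq \|\ul x\|\,\|\ul y\|, \qquad
\|V(\ul x)\| = \|\ul x\|.
\end{equation}
For real $b>0$, define
\[
\Warrow^b(R) := \Bigl\{ \ul x \in \Warrow(R) : \lim_{n \to \infty} p^{-bn}\|\ul x_n\| = 0 \Bigr\}.
\]
This is an additive subgroup of $\Warrow(R)$ which contains $\Warrow(A)$ and grows with $b$. The union over all $b>0$ is denoted $\Warrow^\dagger(R)$.
\end{Def}

The next lemma is needed for the main theorem to make sense. In \cite[Theorem~6.9]{DK15} it is obtained by tilting; here is a direct argument.

\begin{Lem} \label{ring}
For every $b>0$, $\Warrow^b(R)$ is a subring of $\Warrow(R)$.
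\end{Lem}

\begin{proof}
Let $\ul x, \ul y \in \Warrow^b(R)$. For $0 \leq j \leq n$, put
\[
a_{n,j} := \max_{i \leq j} |y_{n,i}|^{p^{n-i}}, \qquad
\epsilon_j := \sup_{k \geq j}\, p^{-bk}\|\ul y_k\| .
\]
The $\epsilon_j$ decrease to $0$, and $a_{j,j} = \|\ul y_j\| \leq p^{bj}\epsilon_j$. For $i \leq j<n$, equation \eqref{Frobenius} reads
\[
y_{n,i}^p = y_{n-1,i} - pP_i(y_{n,0},\dots,y_{n,i+1}),
\]
and by homogeneity $|P_i(y_{n,0},\dots,y_{n,i+1})|^{p^{n-1-i}} \leq a_{n,j+1}$. Taking seminorms and raising to the power $p^{n-1-i}$, we find
\[
a_{n,j} \leq \max\bigl\{ a_{n-1,j},\; p^{-p^{n-1-j}} a_{n,j+1} \bigr\}.
\]
Induction on $n-j$ now gives
\[
a_{n,j} \leq p^{bj}\epsilon_j \prod_{0 \leq k < n-j} \max\{1, p^{b-p^k}\} \leq C p^{bj}\epsilon_j .
\]
Here $C$ depends only on $b$, because the factors with $p^k \geq b$ are equal to $1$.

By \eqref{identities}, we have $\ul x_n\, \ul y_n = \sum_{j=0}^n V^j(\ul x_{n-j}\,[y_{n,j}])$. Hence by \eqref{norm rules},
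\[
p^{-bn}\|\ul x_n\, \ul y_n\| \leq C \max_{0 \leq j \leq n} \bigl( p^{-b(n-j)}\|\ul x_{n-j}\| \bigr)\, \epsilon_j .
\]
The right side tends to $0$, since both sequences $p^{-bk}\|\ul x_k\|$ and $\epsilon_k$ do.
\end{proof}

\section{Finite \'etale extensions of overconvergent Witt rings}

This section is devoted to the theorem of Davis and Kedlaya.

\begin{Thm} \label{main}
Let $A$ be $p$-normal and Witt-perfect, let $S$ be a finite \'etale algebra over $R := A[p^{-1}]$, and let $B$ be the integral closure of $A$ in $S$. Give $R$ and $S$ the $p$-adic seminorms defined by $A$ and $B$. Then $\Warrow^b(R) \to \Warrow^b(S)$ is finite \'etale for every $b>0$, and so is $\Warrow^\dagger(R) \to \Warrow^\dagger(S)$.
\end{Thm}

The main estimate says that overconvergence survives division by a lift of a sufficiently high root of $p$.

\begin{Lem} \label{injective}
Let $B$ be a $p$-normal ring and put $S := B[p^{-1}]$. Let $\ul f \in \Warrow(B)$ be such that $w_0(\ul f)$ is an approximate $q$-th root of $p$, and let $b>1/q$. If $\ul z \in \Warrow(S)$ and $\ul f\,\ul z \in \Warrow^b(S)$, then $\ul z \in \Warrow^b(S)$.
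\end{Lem}

\begin{proof}
As before, $t_n := w_n(\ul f)$ satisfies $t_n^{qp^n} = pu_n$ with $1 \in u_nB+pB$. For $s \in S$ we get $|s| \leq \max\{|u_ns|, p^{-1}|s|\}$, whence $|u_ns| = |s|$. By power-multiplicativity, $|t_ns| = p^{-1/(qp^n)}|s|$. The last identity in \eqref{identities} then gives
\[
\|[t_n]\,\ul z_n\| = p^{-1/q}\,\|\ul z_n\|.
\]
For $n \geq 1$, write $\ul f_n = [t_n] + V(\ul h)$ with $\ul h \in W_{p^{n-1}}(B)$. By \eqref{identities} again,
\[
[t_n]\,\ul z_n = \ul f_n\,\ul z_n - V(\ul h\,\ul z_{n-1}).
\]
Since $\|\ul h\| \leq 1$, we conclude from \eqref{norm rules} that
\[
\|\ul z_n\| \leq p^{1/q} \max\bigl\{ \|\ul f_n\,\ul z_n\|,\ \|\ul z_{n-1}\| \bigr\}.
\]
Thus the numbers $\zeta_n := p^{-bn}\|\ul z_n\|$ satisfy $\zeta_n \leq \max\{\eta_n, \lambda\zeta_{n-1}\}$, where $\eta_n \to 0$ and $\lambda := p^{1/q-b}<1$. It follows that the $\zeta_n$ are bounded and that $\limsup \zeta_n \leq \lambda \limsup \zeta_n$. Hence $\zeta_n \to 0$.
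\end{proof}

\begin{Prop} \label{free}
Let a finite group $G$ act on a $p$-normal Witt-perfect ring $B$. If $G$ acts freely on $S := B[p^{-1}]$, then it acts freely on $\Warrow^b(S)$ for every $b>0$, and hence on $\Warrow^\dagger(S)$.
\end{Prop}

\begin{proof}
The group $G$ acts componentwise on $U := \Warrow(S)$. It preserves the seminorm of $S$, and so preserves the subring $T := \Warrow^b(S)$. Fix $g \neq 1$ in $G$, and choose $q$ with $1/q<b$. By Lemmas~\ref{roots}(b) and~\ref{inertia}, there is an approximate $q$-th root of $p$ of the form
\[
t = \sum_{i=1}^m a_i\,(g(x_i)-x_i) \qquad (a_i,x_i \in B).
\]
The equivariant map $w_0: \Warrow(B) \to B$ is surjective because $B$ is Witt-perfect. Lifting the $a_i$ and $x_i$, we obtain $\ul f \in I_g(\Warrow(B))$ with $w_0(\ul f) = t$. Put
\[
\nu := \prod_{\sigma \in G} \sigma(\ul f).
\]
This element is $G$-invariant and lies in $I_g(T)$.

Multiplication by each $\sigma(\ul f)$ on $U/T$ is surjective by Lemma~\ref{surjective} and injective by Lemma~\ref{injective}. Hence multiplication by $\nu$ is bijective on $U/T$. This gives $U = T+\nu U$ and $T \cap \nu U = \nu T$, so we have $G$-equivariant ring homomorphisms
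\[
S \xrightarrow{\ \mathrm{diagonal}\ } \prod_{n \geq 0} S \cong U \longrightarrow U/\nu U \cong T/\nu T.
\]
Therefore $G$ acts freely on $T/\nu T$, and so $I_g(T)+\nu T = T$. As $\nu \in I_g(T)$, we conclude that $I_g(T) = T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $R$ as a finite product of rings over each of which $S$ has constant degree. The corresponding idempotents are integral over $\ZZ$ and so lie in $A$, and the resulting factors of $A$ are $p$-normal and Witt-perfect. The $p$-adic seminorm on a finite product is the maximum of those on the factors, so $\Warrow^b$ and $\Warrow^\dagger$ respect the decomposition. We may thus assume that $S$ has constant degree $d$, and that $d \geq 1$, the case $S=0$ being trivial.

Take $S'$, $G$ and $H$ as in Lemma~\ref{Galois}(b), and let $B'$ be the integral closure of $A$ in $S'$. Then $B'$ is $G$-stable and $p$-normal with $B'[p^{-1}] = S'$, and it is Witt-perfect by Theorem~\ref{ascent}. Since $B' \cap S = B$ and $B' \cap R = A$, the $p$-adic seminorm of $S'$ restricts to those of $S$ and $R$. As $G$ acts componentwise on Witt vectors, it follows that
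\[
\Warrow^b(S')^G = \Warrow^b(R), \qquad \Warrow^b(S')^H = \Warrow^b(S),
\]
and likewise for $\Warrow^\dagger$. By Proposition~\ref{free}, $G$ acts freely on $\Warrow^b(S')$ and on $\Warrow^\dagger(S')$. Both assertions now follow from Lemma~\ref{Galois}(a).
\end{proof}

\section{Modules attached to Artin motives}

We end by noting that Proposition~\ref{free} is exactly what is needed for the construction of $(\varphi^{-1},\Gamma)$-modules in \cite[\S 8]{DK15}.

\begin{Cor} \label{Artin}
In the setting of Theorem~\ref{main}, suppose that a finite group $G$ acts freely on $S$ with $S^G = R$. Let $M$ be a finite-dimensional representation of $G$ over a field $K$. Then $(\Warrow^\dagger(S) \otimes_{\ZZ} M)^G$ is a finite projective module over $\Warrow^\dagger(R) \otimes_{\ZZ} K$.
\end{Cor}

\begin{proof}
By Theorem~\ref{ascent} and Proposition~\ref{free}, $\Warrow^\dagger(S)$ is a $G$-torsor over $\Warrow^\dagger(R)$, and this remains true after tensoring both rings with $K$. The module in question is obtained by Galois descent from the finite free $\Warrow^\dagger(S) \otimes_{\ZZ} K$-module $\Warrow^\dagger(S) \otimes_{\ZZ} M$.
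\end{proof}

\begin{Rmk}
The case $R = \Qab$ and $S = L \otimes_{\QQ} \Qab$, with $L$ a finite Galois extension of $\QQ$, is \cite[Theorem~8.5]{DK15}.
\end{Rmk}

\end{document}
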